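# A short induction for the two-component Ramsey bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conlon, Fox, Gunby, He, Mubayi, Suk, Verstraëte and Yu proved that $r(H,K_n^{(3)})\ge 2^{\Omega(\log^2 n)}$ for every 3-graph $H$ that has at most two tight components and is not iterated tripartite. We prove this, in its strong simultaneous form, by a half-page induction whose only tool is the union bound. In a separate section we extend the induction to any number of tight components. This gives an elementary proof of the Gishboliner–Hajebi–Li theorem, with a better exponent.

## 1. Introduction

We identify a red/blue colouring of triples with its red 3-graph $G$, so the largest blue clique has $\alpha(G)$ vertices. We write $\log$ for $\log_2$. The *tight components* of a 3-graph are the classes of the equivalence relation on its edges generated by "sharing two vertices".

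An *iterated blowup of an edge* is a complete tripartite 3-graph, in any of whose parts another iterated blowup may be placed. Its subgraphs are called *iterated tripartite*. The following is immediate from the definition.

> $(*)$ Colour the vertices of $H$ with at most three colours so that every edge is monochromatic or rainbow. If each colour class induces an iterated tripartite 3-graph, then $H$ is iterated tripartite. In particular, a disjoint union of iterated tripartite 3-graphs is iterated tripartite.

Call a 3-graph **$t$-good** if all its subgraphs with at most $t$ tight components are iterated tripartite. We prove the main result of Conlon et al. [1, Theorems 1.3 and 3.1] in the following explicit form.

**Theorem 1.** *For every $d\ge 0$ there is a 2-good 3-graph $G_d$ with $2^{d(d+1)/2}$ vertices and $\alpha(G_d)<2^{5d+2}$.*

Taking $d=\lfloor(\log n-2)/5\rfloor$ gives
$$r(H,K_n^{(3)})\ge 2^{\Omega(\log^2 n)}$$
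for every $H$ that has at most two tight components and is not iterated tripartite. This is [1, Theorem 1.3]. Taking $d=\lceil\sqrt{2\log N}\,\rceil$ and keeping any $N$ vertices gives a 2-good 3-graph with independence number $2^{O(\sqrt{\log N})}$. This is [1, Theorem 3.1]. The exponential bound in [1] for tightly connected $H$ is a separate result, which we do not reprove.

### Previous proofs

The proof in [1] uses an auxiliary colouring with many rainbow triangles, analysed through an optimisation problem on binary trees.

The simplest earlier proof I know is due to Conlon, He, Nie and Post [2, Section 2]. They sparsify a lexicographic power by giving random labels to pairs. To bound the probability that an arbitrary large set is independent, they:

1. compute the independence number of the power;
2. deduce supersaturation from a hypergraph Turán bound;
3. greedily extract a large linear subhypergraph.

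They then take a union bound. To exclude $H$, they use two lemmas on tight quotients and minimal forbidden 3-graphs, which also serve their more general results.

### What is new

Our rule for turning labels into edges is the one in [2]. The simplification is in the argument, which never estimates the probability that an arbitrary set is independent. We build $G_d$ from copies of $G_{d-1}$ and show only that *an independent set is large in at most two copies*.

This involves just three sets in three different copies, where pair-disjoint triples can be written down explicitly. Steps 1–3 above therefore disappear. The same induction proves 2-goodness directly from $(*)$, without quotients or minimal forbidden 3-graphs. **Section 2 is the entire proof.**

The same way of bounding independent sets also gives a new, more general bound.

**Theorem 2.** *For every $j\ge1$ there is $c_j>0$ such that the following holds for all sufficiently large $n$. If $H$ has at most $2^j$ tight components and is not iterated tripartite, then*
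$$\log r(H,K_n^{(3)})\ge c_j(\log n)^{1+1/(2j-1)}.$$

Erdős and Hajnal [4] showed that iterated tripartite 3-graphs have polynomial Ramsey numbers. Theorem 2 gives the converse, which was conjectured in [1] and first proved by Gishboliner, Hajebi and Li [3]. Their proof uses Shearer's inequality and the Fox–Lovász arithmetic removal theorem. For a 3-graph with $h$ edges it gives the exponent $1+1/(6h)$.

Our proof is self-contained and gives the exponent $1+1/(2\lceil\log h\rceil-1)$ or better. For three, four and five components, the bounds in [2] remain stronger than Theorem 2.

## 2. Proof of Theorem 1

Let $G_0$ be a single vertex. For $d\ge1$, put $q=2^d$ and take $q$ disjoint copies of $G_{d-1}$, on vertex sets $V_1,\dots,V_q$. The total number of vertices is $N=2^{1+2+\dots+d}<2^q$.

Give every pair of vertices a label in $[q]$. For distinct $x,y,z\in[q]$ and $u\in V_x$, $v\in V_y$, $w\in V_z$, add $uvw$ as a *new edge of type $\{x,y,z\}$* if
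$$vw,\ uw,\ uv\quad\text{have labels}\quad x,\ y,\ z,\quad\text{respectively.}$$
Call the resulting 3-graph $G_d$.

**Every labelling makes $G_d$ 2-good.** A pair inside a copy lies only in edges of that copy. Any other pair lies only in new edges, and its label determines their type. So in a subgraph $H$ with at most two tight components, each component lies in one copy or consists of new edges of a single type.

Colour $[q]$ with three colours so that the at most two types in $H$ are rainbow: colour the first type, then complete the second. Give all of $V_x$ the colour of $x$. The new edges of $H$ are now rainbow, and its other edges are monochromatic. Each colour class induces a disjoint union of 3-graphs $H[V_x]$, which are iterated tripartite by induction. By $(*)$, so is $H$.

**Some labelling makes $\alpha(G_d)$ small.** Choose the labels independently and uniformly, and put $m=3q^4$. Consider three $m$-sets $\{u_i\}$, $\{v_i\}$, $\{w_i\}$ in three different copies, each indexed by $\mathbb Z_m$. No two of the $m^2$ triples $u_iv_jw_{i+j}$ share a pair. They are therefore edges independently, each with probability $q^{-3}$. The probability that some three such sets have no transversal edge is at most
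$$N^{3m}e^{-m^2/q^3}=(Ne^{-q})^{3m}<1. \tag{1}$$

Fix a labelling for which this does not happen. An independent set then has $m$ or more vertices in at most two copies. Hence
$$\alpha(G_d)\le 2\alpha(G_{d-1})+qm<\tfrac14q^5+3q^5<4q^5=2^{5d+2}.\qquad\blacksquare$$

## 3. Any number of tight components

This section proves Theorem 2 and is not needed for Theorem 1. Call a 3-graph **weakly $t$-good** if all its subgraphs with at most $t$ *edges* are iterated tripartite. Complete 3-graphs are weakly 2-good. We first show how to double $t$, and then pass from edges to tight components.

### 3.1 Splittings

A *splitting* of $H$ is a nonconstant map $V(H)\to\mathbb F_3$ that sums to zero on every edge. Three elements of $\mathbb F_3$ sum to zero exactly when they are all equal or all distinct. An edgeless 3-graph with at least two vertices trivially has a splitting. We use three facts.

**(S1)** *$H$ is iterated tripartite if and only if each of its subgraphs with at least two vertices has a splitting.*

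A subgraph of an iterated blowup that has an edge is split by the first tripartition that does not contain it in a single part. The converse follows from $(*)$ by induction on the number of vertices.

**(S2)** *If $|V(H)|\ge |E(H)|+2$, then $H$ has a splitting.*

The solution space of the edge equations has dimension at least two, while the constant maps have dimension one.

**(S3)** *If a map $V(G)\to V(G')$ sends every edge onto an edge and $G'$ is weakly $t$-good, then so is $G$.*

Given a subgraph of $G$ with between $1$ and $t$ edges, pull back a splitting of its image. Then apply (S1).

### 3.2 Doubling $t$

**Lemma 3.** *Fix $t\ge2$ and put $C=8t+19$. Let $a\ge2$ and $k$ be integers, with $k$ sufficiently large in terms of $t$. Suppose there is a weakly $t$-good 3-graph $R$ with $a^k$ vertices and $\alpha(R)\le a$. Then there is a weakly $2t$-good 3-graph with $a^{(k-2)k^2}$ vertices and independence number at most $a^{Ck^2}$.*

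Step 1 below is the classical sparse random construction, as in [5]. The extra coordinate in Step 2 was suggested by the random vertex colours in [1, Lemma 3.2]. Covering the independent sets by few small sets and then sampling vertices is a standard strategy; compare [6] and [3].

*Proof.* Put
$$q=a^k,\qquad \gamma=\frac1{4t+8},\qquad M=q^{(k+1)/\gamma},\qquad Q=M/q,$$
so that $M^{1-\gamma}=q^{-k}Q$. Take $V(R)=[q]$.

**Step 1: a sparse 3-graph above $R$.** Choose each triple of the $M$-set $[q]\times[Q]$ independently with probability $p=M^{-2+4\gamma}$. The expected number of $(2t+1)$-sets containing $t+1$ chosen triples is
$$O_t(M^{2t+1}p^{t+1})=O_t(M^{-1/(t+2)})=o(1).$$
The probability that some three disjoint sets, each of size at least $M^{1-\gamma}$, have no chosen transversal is at most
$$4^M\exp(-pM^{3-3\gamma})=4^M\exp(-M^{1+\gamma})=o(1).$$

Fix an outcome with neither defect. Let $X$ consist of the chosen triples whose first coordinates form an edge of $R$.

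For $J\subseteq[q]\times[Q]$, write $J_x=\{y:(x,y)\in J\}$, and call $x$ *heavy* if $|J_x|\ge q^{-k}Q$. Then:

- **(a)** Any $t+1$ edges of $X$ cover at least $2t+2$ vertices.
- **(b)** If $J$ is independent in $X$, its heavy indices form an independent set of $R$. So there are at most $a$ of them.

**Step 2: the recursion.** Let $\Omega_0$ be a single vertex. Let $\Omega_d$ have vertex set $[q]\times[Q]\times V(\Omega_{d-1})$ and two kinds of edges:

- *crossing edges:* triples whose projections to $[q]\times[Q]$ form an edge of $X$;
- *inner edges:* triples with equal first coordinates whose third coordinates form an edge of $\Omega_{d-1}$.

We show by induction that $\Omega_d$ is weakly $2t$-good. By (S1), it suffices to split each subgraph $H$ with between $1$ and $2t$ edges. Let $s$ be the number of edges of $X$ that are projections of crossing edges of $H$.

If $s=0$, project $H$ to $\Omega_{d-1}$ and use (S3).

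If $s>t$, then $H$ has at least $2t+2$ vertices by (a), so (S2) applies.

If $1\le s\le t$, project the vertices and crossing edges of $H$ to their first coordinates. This gives a subgraph of $R$ with between $1$ and $t$ edges, which has a splitting. Its pullback is constant on every inner edge, so it is a splitting of $H$.

**Step 3: covering the independent sets.** Put $\delta=2a/q\le1$. The *density* of a vertex set is the fraction of all vertices that it contains.

> **Claim.** For every integer $i\le d$, there is a family $\mathcal C_{d,i}$ of at most $2^{M(3a)^i}$ subsets of $V(\Omega_d)$, each of density at most $\delta^i$, such that every independent set of $\Omega_d$ lies in one of them.

For $i\le0$, use the whole vertex set. For $1\le i\le d$, we use induction on $d$.

Let $I$ be independent in $\Omega_d$. Its projection $J$ to $[q]\times[Q]$ is independent in $X$. For each $x\in[q]$, the set
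$$I_x=\{v:(x,y,v)\in I\text{ for some }y\}$$
is independent in $\Omega_{d-1}$. Choose $D_x\supseteq I_x$ from $\mathcal C_{d-1,i-1}$ if $x$ is heavy for $J$, and from $\mathcal C_{d-1,i-k}$ otherwise. Then
$$I\subseteq\bigcup_{x\in[q]}\{x\}\times J_x\times D_x.$$

Let $\mathcal C_{d,i}$ consist of all unions obtained in this way. By (b), each has density at most
$$\frac aq\,\delta^{i-1}+q^{-k}\delta^{i-k}=\Big(\frac12+(2a)^{-k}\Big)\delta^i\le\delta^i.$$
Each union is determined by $J$ and the sets $D_x$. Since $q=a^k$,
$$\log|\mathcal C_{d,i}|\le M+aM(3a)^{i-1}+qM(3a)^{i-k}\le M(3a)^i,$$
as each of the three terms is at most a third of the right side. This proves the claim.

**Step 4: sampling.** Take $i=d=k^2$, and put $N=a^{(k-2)k^2}$ and $K=a^{Ck^2}$. Since $2a\le a^2$ and $3a\le a^3$,
$$\delta^d\le 1/N,\qquad M(3a)^d\le a^{(8t+16)k^2}a^{3k^2}=K.$$

Choose vertices $v_1,\dots,v_N$ of $\Omega_d$ independently and uniformly. Define a 3-graph on $[N]$ in which three indices form an edge when the corresponding vertices do. It is weakly $2t$-good by (S3).

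If it has an independent set of size $K$, then some $K$ of the samples lie in one member of $\mathcal C_{d,d}$. This has probability at most
$$2^K\binom NK N^{-K}\le \frac{2^K}{K!}<1.\qquad\blacksquare$$

### 3.3 From edges to tight components

The next lemma is a one-step form of the reduction in [2, Section 2].

**Lemma 4.** *Let $R$ be a weakly $t$-good 3-graph on $[q]$. Let $G$ be $t$-good, with $q|V(G)|<e^q$. Then there is a $t$-good 3-graph $G'$ with $q|V(G)|$ vertices and*
$$\alpha(G')\le\alpha(R)\,\alpha(G)+3q^5.$$

*Proof.* Apply the construction of Section 2 to $q$ copies of $G$, with $m=3q^4$. Inequality (1) still holds, so we may fix the labelling as before. Keep only the new edges whose types are edges of $R$.

The copies in which an independent set has at least $m$ vertices now form an independent set of $R$. This gives the bound on $\alpha(G')$.

Let $H\subseteq G'$ have at most $t$ tight components. As before, each component lies in one copy or has a single type. So each $H[V_x]$ is iterated tripartite, and the at most $t$ types in $H$ form an iterated tripartite 3-graph $T$ on $[q]$.

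Consider a subgraph of $H$ with at least two vertices. If it lies in one copy, it has a splitting by (S1). Otherwise, restrict $T$ to the indices of the copies it meets, and pull back a splitting of this restriction. By (S1), $H$ is iterated tripartite. $\blacksquare$

### 3.4 Proof of Theorem 2

All implied constants below may depend on $j$. We first show that, for every $j\ge1$ and all sufficiently large $k$, there are an integer $a\ge2$ and a weakly $2^j$-good 3-graph $R$ with
$$|V(R)|=a^k,\qquad \alpha(R)\le a,\qquad \log a=\Theta(k^{2j-2}). \tag{2}$$

For $j=1$, take $a=2$ and let $R$ be complete. To pass from $j$ to $j+1$, put $t=2^j$, $C=8t+19$ and $\kappa=Ck+2$. Use (2) with $\kappa$ in place of $k$, obtaining an integer $a_0$, and apply Lemma 3. With $a=a_0^{C\kappa^2}$, the resulting 3-graph has $a^k$ vertices and independence number at most $a$. Also $\log a=\Theta(k^{2j})$, as required.

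Now take $R$ as in (2) and put $q=a^k$, so that $\log q=\Theta(k^{2j-1})$. Since $k\le\log q$, we have $q^k<e^q$ for large $k$. We may therefore apply Lemma 4 $k$ times, starting from a single vertex. Each application multiplies $\alpha+3q^5$ by at most $a$. We obtain a $2^j$-good 3-graph with $q^k$ vertices and independence number less than
$$a^k(1+3q^5)\le4q^6.$$

Given large $n$, choose $k=\lfloor\varepsilon(\log n)^{1/(2j-1)}\rfloor$, with $\varepsilon=\varepsilon(j)>0$ small enough that $4q^6\le n$. Our 3-graph contains neither $H$ nor an independent set of size $n$. Hence
$$\log r(H,K_n^{(3)})>k\log q=\Theta(k^{2j})=\Theta\big((\log n)^{1+1/(2j-1)}\big).\qquad\blacksquare$$

## References

[1] D. Conlon, J. Fox, B. Gunby, X. He, D. Mubayi, A. Suk, J. Verstraëte and H.-H. H. Yu, *When are off-diagonal hypergraph Ramsey numbers polynomial?*, arXiv:2411.13812 (2024).

[2] D. Conlon, X. He, J. Nie and L. Post, *New bounds for off-diagonal hypergraph Ramsey numbers*, arXiv:2610.14829 (2026).

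[3] L. Gishboliner, S. Hajebi and X. Li, *Off-diagonal Ramsey numbers of 3-graphs*, arXiv:2610.32644 (2026).

[4] P. Erdős and A. Hajnal, *On Ramsey like theorems. Problems and results*, in Combinatorics (Proc. Conf. Combinatorial Math., Oxford, 1972), 123–140.

[5] P. Erdős and A. Hajnal, *On chromatic number of graphs and set-systems*, Acta Math. Acad. Sci. Hungar. 17 (1966), 61–99.

[6] N. Alon and V. Rödl, *Sharp bounds for some multicolor Ramsey numbers*, Combinatorica 25 (2005), 125–141.
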